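# Brownian motion on the Helfrich membrane without ultraviolet cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Helfrich membrane is a Gaussian surface with log-correlated gradient. It is not differentiable, and the existing mathematical theory of diffusion on it keeps a fixed ultraviolet cutoff $N$. We remove the cutoff, for both the frozen and the fluctuating membrane. For the frozen membrane, the isothermal coordinates converge to the identity, although their distortion diverges. Brownian motion on the surface, sped up by $\sqrt{\log N/(8\kappa)}$, converges to planar Brownian motion. On the fluctuating membrane no time change is needed. The particle converges in rough path topology, with no area correction, to a Brownian motion with exactly half the molecular diffusivity.

## 1. Introduction

### 1.1 The model

Fix a bending rigidity $\kappa>0$, a tension $\sigma\ge0$ and a mobility $\gamma_0>0$. For $\xi\in2\pi\mathbb Z^2\setminus\{0\}$ put
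$$\Pi_\xi=(\kappa|\xi|^4+\sigma|\xi|^2)^{-1},\qquad \Gamma_\xi=\gamma_0(\kappa|\xi|^3+\sigma|\xi|).$$
The membrane with cutoff $N$ is the graph of the centred Gaussian field on $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ with covariance
$$E\,H_t(x)H_s(y)=\sum_{0<|\xi|\le N}\Pi_\xi\, e^{-\Gamma_\xi|t-s|}\cos(\xi\cdot(x-y)).$$
We realise all cutoffs as Fourier truncations of one field, and usually omit $N$ from the notation. The induced metric is $g=I+\nabla H\otimes\nabla H$, with area element $W=\sqrt{1+|\nabla H|^2}$. Let
$$\Sigma(p)=I-\frac{p\otimes p}{1+|p|^2},\qquad b(p)=-\frac{p\otimes\Sigma(p)}{1+|p|^2}.$$
Brownian motion on the membrane is the diffusion in $\mathbb R^2$ generated by the Laplace–Beltrami operator of $g$:
$$dX_t=b(\nabla H_t(X_t)):\nabla^2H_t(X_t)\,dt+\sqrt{2\Sigma(\nabla H_t(X_t))}\,dB_t,\qquad X_0=0.\tag{1.1}$$
Here $B$ is a standard planar Brownian motion independent of $H$. This is the model of [NB, DEPS, DKP]. In the *frozen* model, $H_t$ is replaced by $H=H_0$ for all $t$. The *quenched law* of $X$ is its conditional law given the membrane.

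Each component of $\nabla H(x)$ has variance asymptotic to $\log N/(4\pi\kappa)$. The mean area therefore diverges:
$$A_N:=E\,W(0)\sim\sqrt{\frac{\log N}{8\kappa}}.$$
The drift in (1.1) has typical size $N/\sqrt{\log N}$. Djurdjevac, Kremp and Perkowski [DKP] point out that without the cutoff the diffusion cannot be defined by classical methods.

### 1.2 Results

Identify $\mathbb R^2$ with $\mathbb C$. By uniformisation of the torus, the frozen membrane has unique isothermal coordinates of the form
$$f_N(z)=z+c_N\bar z+(\text{periodic with mean zero}),\qquad |c_N|<1.$$
That is, $f_N$ is a smooth orientation-preserving conformal diffeomorphism from $(\mathbb C,g)$ onto the Euclidean plane.

**Theorem 1 (frozen membrane).** *As $N\to\infty$, the following hold in probability.*

*(a) $c_N\to0$, and $f_N$ converges to the identity locally uniformly.*

*(b) The quenched law of $(X_{A_Nt})_{t\ge0}$ converges weakly, in $C([0,\infty);\mathbb R^2)$, to the law of $\sqrt2B$.*

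**Theorem 2 (fluctuating membrane).** *Let $X$ solve (1.1), and let $\mathbb X_{s,t}=\int_s^t(X_r-X_s)\otimes dX_r$. Fix $\gamma\in(\frac13,\frac12)$ and a bounded time interval. As $N\to\infty$, the quenched law of $(X,\mathbb X)$ converges in probability, weakly in the $\gamma$-Hölder rough path topology, to the law of the Itô lift of $B$. The Stratonovich lift of $X$ converges in the same sense to that of $B$.*

On a flat membrane $X=\sqrt2B$. So Theorem 2 says that the fluctuations exactly halve the diffusivity, for all $\kappa,\sigma,\gamma_0$. By continuity of the Itô–Lyons map, equations driven by $X$ converge with no correction term. On the frozen membrane, the diffusivity instead vanishes like the inverse area. In both cases the truncated fields converge uniformly, so the lifted particle converges to a process on the non-differentiable limiting surface.

We do not claim almost sure convergence, nor a rate or a rough path limit in Theorem 1.

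### 1.3 Previous results

The area-scaling law for frozen surfaces and the averaging formula for fast ones come from the physics literature [GH, RS, NB]. Duncan, Elliott, Pavliotis and Stuart [DEPS] obtained homogenisation and averaging limits with finitely many modes and an imposed separation of scales. They also proved area scaling for periodic surfaces whose effective tensor is isotropic. Duncan [Du] extended this to stationary ergodic surfaces with bounded first and second derivatives. The limits of [DEPS] were lifted to rough paths in [DKP], again at fixed cutoff. To my knowledge, no limit theorem as $N\to\infty$ was known for either model.

The closest general results to Theorem 1 are of two kinds. Astala, Rohde, Saksman and Tao [ASRT] and Ivrii and Markovic [IM] homogenise random quasiconformal maps built from independent cells at a single scale. Armstrong and Kuusi [AK] treat high ellipticity contrast, and Armstrong, Kuusi and Loher [AKL] show that, under finite range of dependence, homogenisation occurs at a scale polynomial in the contrast.

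These results do not give Theorem 1. Here the contrast diverges, and the correlation coefficient of $\nabla H$ at distance $r$ is about $\log(1/r)/\log N$. This is still $1-o(1)$ at every scale $(\log N)^C/N$.

### 1.4 Method

Section 2 contains the main new estimate. It shows that coarse-graining reduces the degeneracy of the Dirichlet form from a power of $\log N$ to $(\log N)^{o(1)}$. It uses the Jacobian structure of compensated compactness (Murat and Tartar) and a cone splitting as in velocity averaging. In spirit it is a "true roughness" estimate; see [FH, Chapter 6].

Section 3 removes the remaining degeneracy. It combines a pigeonhole argument over scales, as in [AS, AK], with a local version of the quarter-turn symmetry behind Keller–Dykhne duality. Section 4 deduces Theorem 1.

Section 5 proves Theorem 2 and is independent of Sections 2–4. It uses the dyadic argument of stochastic sewing [Lê]. The relaxation rate $|\xi|^3$ is exactly critical for that argument, and a parity cancellation supplies the missing gain.

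### 1.5 Conventions

Throughout, $T=\log N$ and $N$ is large. Constants $c,C$ do not depend on $N$. A quantity is *negligible* if it is $O(T^{-n})$ for every $n$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $v\wedge w=v_1w_2-v_2w_1$. Auxiliary notation is local to its section, except that Section 4 continues Section 3.

The law of $H$ is invariant under translations and quarter-turns. In particular, the gradient of any radial Fourier multiplier of $H$ has scalar covariance at a point.

We use two standard Gaussian estimates. First, a Gaussian polynomial of degree at most two exceeds $y$ times its $L^2$ norm with probability at most $Ce^{-cy}$. Second, let $n\ge1$, $0\le\tau\le2$, $\ell=\max(\tau^{1/3},1/N)$ and $\lambda=\log(4/\ell)$. The Dudley and Borell inequalities give
$$P\Big(\sup_x|\nabla^ne^{-\tau\Gamma}H|>C_n\ell^{1-n}\sqrt\lambda\,(\sqrt\lambda+y)\Big)\le e^{-y^2}.\tag{1.2}$$
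In particular $E\sup W\le CT$.

## 2. A coarse-grained ellipticity estimate

In Sections 2–4 the membrane is frozen. For a function $u$ with periodic gradient, the Dirichlet energy on the surface is
$$\mathcal E(u)=\int_{\mathbb T^2}\nabla u\cdot g^{-1}\nabla u\;W\,dx=\int_{\mathbb T^2}\frac{|\nabla u|^2+(\nabla u\wedge\nabla H)^2}{W}\,dx .$$
Let $\|\cdot\|_r$ be the $L^r$ norm over the probability space and, for periodic fields, also over $\mathbb T^2$. Put $\|\cdot\|=\|\cdot\|_{3/2}$. Let $\mathcal D_m$ be the operator that averages over dyadic squares of side $2^{-m}$.

**Proposition 3.** *Let $u$ be a smooth function with periodic gradient, depending measurably on $H$, with $\mathcal E(u)\le1$. Then*
$$\|\mathcal D_m\nabla u\|\le\exp\big((\log T)^{2/3}\big)\qquad\text{for all }m\le T^{1/3}.$$

Hölder's inequality and $\|W^{1/2}\|_{14}\le CT^{1/4}$ give only
$$\|\nabla u\|_{7/4}+\|\nabla u\wedge\nabla H\|_{7/4}\le CT^{1/4}.\tag{2.1}$$
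The idea of the improvement is as follows. At scales where the coarse slope exceeds $T^{1/4}$, (2.1) forces $\nabla u\approx z\nabla H$ for a scalar $z$. Since $H$ is rough in every direction, $z$ can hardly drift from one scale to the next. At the finest scale $z=O(T^{-1/4})$. So the coarse gradient of $u$ is nearly bounded at the scale where the slope is $T^{1/4}$.

### 2.1 Martingales indexed by scale

Set
$$K=e^{\sqrt{\log T}},\qquad\theta=K^{-14},\qquad k=\theta^{-3},\qquad \ell_j=e^{-kj},\qquad n=\lfloor T/k\rfloor .$$
Every fixed power of $K$ is $T^{o(1)}$, and $e^{-cK}$ is negligible.

Let $P_\ell$ be convolution with the Gaussian law $N(0,\ell^2I)$. Independently of $H$, take $x_0$ uniform in $[0,1]^2$, and independent increments $x_{j+1}-x_j\sim N(0,(\ell_j^2-\ell_{j+1}^2)I)$. Let $E_j$ be conditional expectation given $\mathcal G_j=\sigma(H,x_0,\dots,x_j)$. Then
$$p_j=P_{\ell_j}\nabla H(x_j),\qquad q_j=P_{\ell_j}\nabla u(x_j),\qquad D_j=P_{\ell_j}(\nabla u\wedge\nabla H)(x_j)$$
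are martingales. By (2.1), $q$ and $D$ are bounded by $CT^{1/4}$ in $L^{7/4}$. Write
$$\Delta p_j=p_{j+1}-p_j,\qquad d_j=q_j\wedge p_j,\qquad \tau_\rho=\min\big(n,\ \inf\{j:|p_j|\ge\rho\}\big),$$
and use the same increment notation for other sequences.

In this section, $Y\preceq Y'$ means that $Y\le CY'+R$ with $\|R\|$ negligible, uniformly in $j$ and $\rho$. The quantities we estimate are linear in $\nabla u$, with coefficients whose $L^r$ norms are $O_r(T^C)$ for every finite $r$. They are therefore $O(T^C)$ in $L^{5/3}$. By Hölder's inequality we may discard events of negligible probability, also inside conditional expectations. We may also sum up to $T$ such inequalities.

Let $H_{\le j}$ be the part of $H$ with $|\xi|\le1/\ell_j$, and put $h_j=H_{\le j+1}-H_{\le j}$. For $j<n$, the vector $\nabla h_j(x)$ has covariance $v_jI$ with $ck\le v_j\le Ck$.

**Lemma 4.** *W.o.p., for all $j<n$,*
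$$|\Delta p_j-\nabla h_j(x_{j+1})|\le2K,\qquad|\Delta p_j|\le K\sqrt k,\qquad\big|E_j[\Delta p_j\otimes\Delta p_j]-v_jI\big|\le K\sqrt k .$$
*If $T^{1/4}\le\rho\le\sqrt T/K$, then w.o.p. $\tau_\rho\le K\rho^2/k$ and $\rho\le|p_{\tau_\rho}|\le2\rho$.*

*Proof.* Let $j\le i\le n$ and condition on the chain. The vector $p_j-\nabla H_{\le j}(x_i)$ is centred Gaussian. Summing separately over $|\xi|\le1/\ell_j$ and $|\xi|>1/\ell_j$ bounds its variance by $C(1+|x_i-x_j|^2/\ell_j^2)$. Hence it is at most $K$ w.o.p. This gives the first two estimates.

It also shows that $E_j|\Delta p_j-\nabla h_j(x_{j+1})|^2$ is, for fixed $x_j$, a nonnegative quadratic form in $H$ with bounded mean. So this form is at most $K$ w.o.p.

For fixed $x_j$, the quadratic form $E_j[(\nabla h_j\otimes\nabla h_j)(x_{j+1})]$ has mean $v_jI$. Let $\mathcal C_j$ be the covariance function of $\nabla h_j$. By Wick's formula and Parseval's identity, the variance of this form is at most
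$$C\ell_j^{-2}\int_{\mathbb T^2}|\mathcal C_j|^2\le C\ell_j^{-2}\sum_{|\xi|>1/\ell_j}|\xi|^{-4}\le C.$$
So it is within $K$ of $v_jI$ w.o.p. The third estimate follows by Cauchy–Schwarz.

Finally, $(\nabla H_{\le j}(x_n))_j$ is a random walk with independent $N(0,v_jI)$ steps. In $\lceil\rho^2/k\rceil$ steps it moves by more than $4\rho$ with probability at least $c$. It therefore leaves the disc of radius $2\rho$ within $K\rho^2/k<n$ steps, except with probability $e^{-cK}$. It stays within $K$ of $p_j$ w.o.p., which bounds $\tau_\rho$. The bound on $\Delta p_j$ controls the overshoot. ∎

The next lemma says that a gradient can correlate with $\Delta p_j$ only if it varies in every direction.

**Lemma 5.** *Let $j<n$. Let $e$ be a $\mathcal G_j$-measurable unit vector. Let $V$ be a $\mathcal G_j$-measurable smooth function with periodic gradient and $\|\nabla V(x_{j+1})\|_{5/3}\le T^C$. Then, evaluating derivatives of $V$ at $x_{j+1}$,*
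$$\big|E_j[\nabla V\otimes\Delta p_j]\big|\preceq K^2\sqrt k\;E_j\big[\sqrt\theta\,|\nabla V|+\theta^{-1}|\partial_eV|\big].$$

*Proof.* By Lemma 4 we may replace $\Delta p_j$ by $\nabla h_j(x_{j+1})$. Fix a $\theta^2$-net of the unit circle with $O(\theta^{-2})$ points. For $e'$ in the net and $l\in\{1,2\}$, write
$$\partial_lh_j=\omega+\partial_{e'}\psi .$$
Here $\omega$ contains the modes with $|\xi\cdot e'|\le\theta|\xi|$, and $\psi$ is obtained from the other modes of $h_j$ by the multiplier $\xi_l/(\xi\cdot e')$.

The cone has at most $C(\theta R^2+R)$ lattice points of modulus at most $R$. Hence the variances of $\omega$, $\psi$ and $\nabla\psi$ are at most $C\theta k$, $C\theta^{-2}\ell_j^2$ and $C\theta^{-2}k$ respectively. Let $\gamma$ be the conditional density of $x_{j+1}$ given $x_j$. W.o.p., at the point $x_{j+1}$ and for all $e'$ in the net,
$$|\omega|\le K\sqrt{\theta k},\qquad|\psi|\le K\ell_j/\theta,\qquad|\nabla\psi|\le K\sqrt k/\theta,\qquad|\nabla\log\gamma|\le K/\ell_j .$$
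Choose $e'$ within $\theta^2$ of $e$. Integrating by parts against $\gamma$ gives
$$\big|E_j[\partial_iV\,\partial_{e'}\psi-\partial_{e'}V\,\partial_i\psi]\big|\le2E_j\big[|\psi|\,|\nabla V|\,|\nabla\log\gamma|\big].$$
The claim follows from these bounds, since $|\partial_{e'}V|\le|\partial_eV|+\theta^2|\nabla V|$ and $\theta^{-1}=\sqrt{\theta k}$. ∎

**Lemma 6.** *For $j<n$, $\ |D_j-d_j|\preceq K\sqrt k\,E_j|\Delta q_j|$.*

*Proof.* We have $E_jd_{j+1}=d_j+E_j[\Delta q_j\wedge\Delta p_j]$. So it suffices to show that $\|D_j-E_jd_{j+1}\|$ is negligible. Put $\epsilon=\ell_{j+1}$ and $\ell=(\ell_j^2-\epsilon^2)^{1/2}$. Since $\nabla u\wedge\nabla H=-\operatorname{curl}(H\nabla u)$,
$$D_j-E_jd_{j+1}=-\operatorname{curl}P_\ell\big[P_\epsilon(H\nabla u)-P_\epsilon H\,P_\epsilon\nabla u\big](x_j).$$
The bracket at $x$ is the average of $(H(x+\epsilon\zeta)-P_\epsilon H(x))\nabla u(x+\epsilon\zeta)$ over a standard Gaussian $\zeta$. By (2.1), its norm is at most $C\epsilon T^{3/4}$. The operator $\operatorname{curl}P_\ell$ has norm at most $C/\ell_j$. The total is at most $Ce^{-k}T^{3/4}$. ∎

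### 2.2 The recursion

Put $Z(\rho)=\|q_{\tau_\rho}\|/\rho$.

**Lemma 7.** *For $T^{1/4}\le\rho\le\sqrt T/K^2$,*
$$Z(\rho)\le C(\log K)\,Z(K\rho)+K^CT^{1/4}\rho^{-2}.$$

*Proof.* Let
$$G(p)=\frac{p}{|p|^2}\log\frac{3|p|}\rho\qquad\text{for }|p|\ge\rho/4.$$
Extend $G$ smoothly to $\mathbb R^2$ so that $|\nabla^iG|\le C\rho^{-1-i}$ for $i\le3$. We show that $\Psi_j=q_j\cdot G(p_j)$ is almost a martingale between the stopping times
$$\tau=\tau_\rho\qquad\text{and}\qquad\tau'=\min\big(\tau_{K\rho},\ \inf\{j\ge\tau:|p_j|\le\rho/3\}\big).$$
By Lemma 4, w.o.p. $\tau'\le n_\rho:=K^3\rho^2/k$. Also $n_\rho<n-1$.

*One step.* Let $j<n_\rho$ and work on the event $\{\tau\le j<\tau'\}$, where $|p_j|>\rho/3$. Write $q_j=z_jp_j+y_j$ with $y_j\perp p_j$. Then
$$|z_j|\le3|q_j|/\rho,\qquad|y_j|\le3|d_j|/\rho .$$
The function $V(x)=P_{\ell_{j+1}}(u-z_jH)(x)-y_j\cdot x$ satisfies $\nabla V(x_{j+1})=\Delta q_j-z_j\Delta p_j$. Put $\mathcal S_j=E_j[\Delta p_j\otimes\Delta p_j]$. Taylor's formula gives
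$$E_j\Delta\Psi_j=\frac{z_j}2\nabla^2(p\cdot G):\mathcal S_j+\frac12\,y_j\cdot\nabla^2G:\mathcal S_j+\nabla G:E_j[\nabla V\otimes\Delta p_j]+R_j.\tag{2.2}$$
Here the derivatives in $p$ are evaluated at $p_j$, and
$$|R_j|\preceq K^C\big(\rho^{-4}|q_j|+\rho^{-3}E_j|\Delta q_j|\big).$$

The function $p\cdot G=\log(3|p|/\rho)$ is harmonic near $p_j$. So we may replace $\mathcal S_j$ by $\mathcal S_j-v_jI$ in the first term of (2.2), which is then $\preceq K\sqrt k\rho^{-3}|q_j|$ in absolute value. The second term is $\preceq K^C\rho^{-4}|d_j|$.

For the third term, apply Lemma 5 with $e\perp p_j$. We have
$$|\nabla V|\preceq|\Delta q_j|+K\sqrt k\,|q_j|/\rho,\qquad|\partial_eV|\le3|\nabla V\wedge p_j|/\rho .$$
Expanding $d_{j+1}$ gives
$$\nabla V\wedge p_j=\Delta d_j-y_j\wedge\Delta p_j-\Delta q_j\wedge\Delta p_j.$$
Now use Lemma 6 to replace $d$ by $D$. Altogether,
$$\begin{aligned}|E_j\Delta\Psi_j|\preceq{}&K^2\sqrt{\theta k}\,\rho^{-2}E_j|\Delta q_j|+K^3k\sqrt\theta\,\rho^{-3}|q_j|\\&+K^C\rho^{-3}E_j\big[|\Delta D_j|+|\Delta q_j|+|\Delta q_{j+1}|\big]+K^C\rho^{-4}\big(|q_j|+|D_j|\big).\end{aligned}\tag{2.3}$$

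*Summation.* By optional stopping,
$$\Psi_\tau=E_\tau\Psi_{\tau'}-E_\tau\sum_{\tau\le j<\tau'}E_j\Delta\Psi_j .$$
Insert (2.3), and drop the inner conditional expectations by the tower property. The Cauchy–Schwarz and Burkholder inequalities give
$$\Big\|\sum_{j<\min(n_\rho,\tau_{K\rho})}|\Delta q_j|\Big\|\le C\sqrt{n_\rho}\,\|q_{\tau_{K\rho}}\|,\qquad\Big\|\sum_{j<\min(n_\rho,\tau_{K\rho})}|q_j|\Big\|\le Cn_\rho\|q_{\tau_{K\rho}}\| .$$
So the first line of (2.3) contributes at most
$$C(K^{9/2}+K^7)\sqrt\theta\,Z(K\rho)\le CZ(K\rho).$$
Apply the same inequalities to the unstopped martingales $q$ and $D$, and use (2.1). The second line then contributes at most $K^CT^{1/4}\rho^{-2}$.

*Endpoints.* W.o.p. one of two cases occurs at time $\tau'$.

- We have $\tau'=\tau_{K\rho}$ and $K\rho\le|p_{\tau'}|\le2K\rho$. Then $|G(p_{\tau'})|\le C\log K/(K\rho)$.
- The modulus $|p_{\tau'}|$ is within $K\sqrt k$ of $\rho/3$. Then $|G(p_{\tau'})|\le K^C\rho^{-2}$.

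Hence $\|\Psi_{\tau'}\|$, and therefore $\|\Psi_\tau\|$, is bounded by the right side of the lemma. Finally, w.o.p. $\rho\le|p_\tau|\le2\rho$, and then
$$|q_\tau|/\rho\le2|\Psi_\tau|+|d_\tau|/\rho^2 .$$
Lemma 6 gives $\|d_\tau\|\le K^CT^{1/4}$, which completes the proof. ∎

*Proof of Proposition 3.* Iterate Lemma 7 from $\rho_0=T^{1/4}$ until $\rho>\sqrt T/K^2$. This takes at most $\sqrt{\log T}$ steps. At the last level, (2.1) gives $Z(\rho)\le CK^2T^{-1/4}$. Each additive term is at most $K^CT^{-1/4}$. Therefore
$$\|q_{\tau_{\rho_0}}\|\le K^C(C\log K)^{\sqrt{\log T}}=o\big(\exp((\log T)^{2/3})\big).$$

Let $j_0=\lceil2T^{1/3}/k\rceil$. For $j\le j_0$ the variance of $p_j$ is at most $CT^{1/3}$, so $\tau_{\rho_0}>j_0$ w.o.p. By optional stopping, $\|P_{\ell_{j_0}}\nabla u\|=\|q_{j_0}\|$ is at most $\|q_{\tau_{\rho_0}}\|$ plus a negligible error.

The operator $\mathcal D_m(1-P_\ell)$ has norm at most $C2^m\ell$ on $L^\infty$ and at most $2$ on $L^1$. So its norm on $L^{3/2}$ is at most $C(2^m\ell)^{1/3}$. This is negligible for $\ell=\ell_{j_0}$ and $m\le T^{1/3}$. ∎

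## 3. The conformal structure is asymptotically flat

The map $f=f_N$ solves the Beltrami equation
$$\bar\partial f=\mu\,\partial f,\qquad\mu=\frac{(\partial_1H+i\partial_2H)^2}{(1+W)^2}.$$
Its dilatation $(1+|\mu|)/(1-|\mu|)$ equals $W$, and $\mu$ is a Lipschitz function of $\nabla H$.

Write $Dv=(\partial v,\bar\partial v)\in\mathbb C^2$, and let $J=|\partial f|^2-|\bar\partial f|^2>0$ be the Jacobian. By conformal invariance of the energy,
$$\mathcal E(\operatorname{Re}f)=\mathcal E(\operatorname{Im}f)=\int_{\mathbb T^2}J=1-|c_N|^2\le1 .$$
Also $|Df|^2\le WJ$, so $\|Df\|_2\le C\sqrt T$.

**Proposition 8.** *There are deterministic integers $m=m_N\ge T^{1/6}$ such that $\|\mathcal D_m\bar\partial f\|\to0$.*

### 3.1 Choice of scale

Put $M_m=\mathcal D_mDf$ and $L=\lceil\log^2T\rceil$. The norms $\|M_m\|$ are nondecreasing and at least $1$. By Proposition 3, they are at most $C\exp((\log T)^{2/3})$ for $m\le T^{1/3}$.

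The sequence $(4L)^i\lceil T^{1/6}\rceil$ has at least $c\log T/\log\log T$ terms below $T^{1/3}$. So there are consecutive terms $m$ and $m'=4Lm$ with $\|M_{m'}\|\le(1+o(1))\|M_m\|$. Since $\|(M_m+M_{m'})/2\|\ge\|M_m\|$, uniform convexity of $L^{3/2}$ gives
$$\|M_{m'}-M_m\|=o(\|M_m\|).\tag{3.1}$$

Fix this $m$. Below, $S$ is a dyadic square of side $2^{-m}$, and $Q\subset S$ is a dyadic square of side $2^{-2Lm}$. We write $\operatorname{avg}_Q$ for the average over all such $Q$ in $S$. For a square $R$, let $\langle\cdot\rangle_R$ be the mean over $R$ and $\|\cdot\|_{r,R}$ the normalised $L^r(R)$ norm.

### 3.2 A local observable

For $v\in H^1(Q;\mathbb C)$ set
$$[v]_Q=\|\mathcal D_{m'}Dv\|_{3/2,Q}+T^{-1}\|Dv\|_{2,Q}.$$
Let $\phi\ge0$ be a fixed smooth bump function, rescaled to have compact support in the interior of $Q$, with $\langle\phi\rangle_Q=1$.

**Lemma 9.** $|\langle\phi\,Dv\wedge Dw\rangle_Q|\le C[v]_Q[w]_Q$.

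*Proof.* Rescale $Q$ to the unit square. Then $\mathcal D_{m'}$ averages at the negligible scale $\epsilon=2^{-2Lm}$. Let $\tilde v$ be a mollification of $v$ at scale $\sqrt\epsilon$. On a fixed smaller square containing the support of $\phi$,
$$\|v-\tilde v\|_{L^2}\le C\sqrt\epsilon\,\|Dv\|_{2,Q},\qquad\|D\tilde v\|_{L^{3/2}}\le\|\mathcal D_{m'}Dv\|_{3/2,Q}+C\sqrt\epsilon\,\|Dv\|_{2,Q}\le C[v]_Q.$$
The second bound uses that $Dv-\mathcal D_{m'}Dv$ has mean zero on each $\epsilon$-square.

For any constant $v_0$, integration by parts gives
$$\int\phi\,Dv\wedge Dw=-\int(v-v_0)\,D\phi\wedge Dw .$$
So replacing $v$ by $\tilde v$, and then $w$ by $\tilde w$, changes the integral by at most $C\sqrt\epsilon\,T^2[v]_Q[w]_Q$. For $\tilde v$ and $\tilde w$, use the same identity and the embedding $W^{1,3/2}\subset L^3$. ∎

For $a=(\alpha,\beta)\in\mathbb C^2$, put $l_a(z)=\alpha z+\beta\bar z$ and $a^*=(i\alpha,-i\beta)$. For $|a|=1$ define
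$$Y_Q(a)=\min\Big(1,\ \inf_{v}\big\{[v-l_a]_Q+T\|\bar\partial v-\mu\,\partial v\|_{2,Q}\big\}\Big).$$
This measures how far $l_a$ is from the solutions of the Beltrami equation in $Q$. The definition makes sense with any bounded vector field on $Q$ in place of $\nabla H$. Any $v$ with cost less than $1$ has $\|Dv\|_{2,Q}\le T+1$. We record three properties.

**(Y1)** $Y_Q(a)$ is $2$-Lipschitz in $a$. It is $CT^2$-Lipschitz in $\nabla H|_Q$ for the supremum norm. Both statements follow directly from the definition.

**(Y2)** $|a\wedge a'|\le C(Y_Q(a)+Y_Q(a'))$.

To see this, assume that $Y_Q(a)+Y_Q(a')<1$, and take almost optimal $v,v'$. The identity
$$Dv\wedge Dv'=\partial v\,(\bar\partial v'-\mu\partial v')-\partial v'\,(\bar\partial v-\mu\partial v)$$
bounds $\langle\phi\,Dv\wedge Dv'\rangle_Q$ by a constant times the sum of the two costs. By Lemma 9, its difference from $a\wedge a'$ obeys the same bound.

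**(Y3)** Take the centre of $Q$ as origin. Then $Y_Q(a)$ for the surface $H(z)$ equals $Y_Q(a^*)$ for the surface $H(iz)$. Indeed, the second surface has Beltrami coefficient $-\mu(iz)$, and $v(iz)$ is a competitor with the same cost.

**Lemma 10.** *Fix $\delta>0$. For each $S$, w.o.p.,*
$$\big|\operatorname{avg}_Q\big(Y_Q(a)-Y_Q(a^*)\big)\big|\le\delta\qquad\text{for all }|a|=1.\tag{3.2}$$

*Proof.* By (Y1) and a finite net, it suffices to treat one $a$. Put $\mathcal Z_Q=Y_Q(a)-Y_Q(a^*)$ and $\mathcal Z=\operatorname{avg}_Q\mathcal Z_Q$. Split $H=H^{\rm lo}+H^{\rm mid}+H^{\rm hi}$ at the frequencies $4^m$ and $2^{Lm}$, and condition on $H^{\rm lo}$.

*The conditional mean.* Let $x_Q$ be the centre of $Q$. By Sobolev embedding on $Q$, the oscillation of $\nabla H^{\rm lo}+\nabla H^{\rm mid}$ on $Q$ has expectation at most $C2^{-Lm}$. By (Y1), we may replace these two gradients by their values at $x_Q$, with a negligible error in $L^1$.

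The vector $\nabla H^{\rm mid}(x_Q)$ has law $N(0,s^2I)$ with $s^2\ge cLm$. If $\nabla H^{\rm lo}(x_Q)$ were zero, the resulting field would be invariant in law under a quarter-turn about $x_Q$. Then $\mathcal Z_Q$ would have mean zero by (Y3). Shifting $N(0,s^2I)$ by $p$ changes it by at most $C|p|/s$ in total variation. Thus, up to the negligible error,
$$\big|E[\mathcal Z\mid H^{\rm lo}]\big|\le\frac C{\sqrt{Lm}}\operatorname{avg}_Q|\nabla H^{\rm lo}(x_Q)| .$$
Each $\nabla H^{\rm lo}(x_Q)$ has variance at most $Cm$. By Jensen's inequality, the average also has Gaussian tails on the scale $\sqrt m$. So the right side exceeds $\delta/4$ with probability at most $Ce^{-c\delta^2L}$, which is negligible.

*The conditional fluctuation.* Let $\varphi$ lie in the Cameron–Martin unit ball of $H^{\rm mid}+H^{\rm hi}$. Then $\int|\nabla^2\varphi|^2\le C$. Split $\varphi$ into pieces $\varphi_i$ with frequencies $2^i<|\xi|\le2^{i+1}$, where $2m\le i\le CT$. Sobolev embedding on the dyadic squares $R\subset\mathbb T^2$ of side $2^{-i}$ gives
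$$\sum_R\sup_R|\nabla\varphi_i|^2\le C\sum_{l=0}^24^{i(1-l)}\int|\nabla^{1+l}\varphi_i|^2\le C.$$
Hence $\operatorname{avg}_Q\sup_Q|\nabla\varphi_i|^2\le C4^{m-\min(i,2Lm)}\le C4^{-m}$. Summing over $i$, we get $\operatorname{avg}_Q\sup_Q|\nabla\varphi|\le CT2^{-m}$.

By (Y1), $\mathcal Z$ is therefore $CT^32^{-m}$-Lipschitz in the Cameron–Martin norm. By the Gaussian Poincaré inequality, its conditional variance is negligible. ∎

### 3.3 Proof of Proposition 8

Fix $\delta\in(0,1)$ and a square $S$ on which (3.2) holds. Let $M=(\alpha,\beta)$ be the value of $M_m$ on $S$, and put
$$e_S=\|M_{m'}-M_m\|_{3/2,S}+T^{-1}\|Df\|_{2,S}.$$
By Jensen's inequality, $\operatorname{avg}_Q[f-l_M]_Q\le e_S$.

Suppose that $M\ne0$, and let $a=M/|M|$. The competitor $f/|M|$ gives $\operatorname{avg}_QY_Q(a)\le e_S/|M|$. Apply (Y2) to $a$ and $a^*$, average over $Q$, and use (3.2). Since $|M\wedge M^*|=2|\alpha\beta|$, we obtain
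$$|\alpha\beta|\le C\big(e_S|M|+\delta|M|^2\big).\tag{3.3}$$
This also holds when $M=0$.

By Markov's inequality, some $Q$ satisfies both $[f-l_M]_Q\le3e_S$ and $\langle J\rangle_Q\le3\langle J\rangle_S$. Since $J=Df\wedge D\bar f$, Lemma 9 gives, for this $Q$,
$$\big||\alpha|^2-|\beta|^2-\langle\phi J\rangle_Q\big|\le Ce_S(|M|+e_S),\qquad0\le\langle\phi J\rangle_Q\le C\langle J\rangle_S.\tag{3.4}$$
Now use the elementary relations
$$|\beta|^2\le|\alpha\beta|+(|\beta|^2-|\alpha|^2)_+,\qquad|M|^2=(|\alpha|^2-|\beta|^2)+2|\beta|^2 .$$
Together with (3.3), (3.4) and Young's inequality, they give
$$|\beta|\le C\sqrt\delta\,|M|+C_\delta e_S,\qquad|M|\le C\langle J\rangle_S^{1/2}+C\sqrt\delta\,|M|+C_\delta e_S .$$

Take the norm $\|\cdot\|$ of these inequalities. The squares where (3.2) fails contribute negligibly, by Lemma 10 and $\|Df\|_2\le C\sqrt T$. By (3.1), the function equal to $e_S$ on each $S$ has norm $o(\|M_m\|)$. Since $\int J\le1$, the second inequality gives
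$$\|M_m\|\le C+(C\sqrt\delta+o(1))\|M_m\| .$$
Taking $\delta$ small shows that $\|M_m\|\le C$. The first inequality then gives $\|\mathcal D_m\bar\partial f\|\le C\sqrt\delta+o(1)$, and $\delta$ is arbitrary. ∎

## 4. Proof of Theorem 1

### 4.1 Convergence of the isothermal coordinates

Write $f=z+f_1+f_2$, where $f_1-c_N\bar z$ and $f_2$ are periodic with mean zero, and
$$\bar\partial f_1=\mathcal D_m\bar\partial f,\qquad\bar\partial f_2=(1-\mathcal D_m)\bar\partial f .$$
Both functions are continuous. Proposition 8 and the Calderón–Zygmund inequality give $E|c_N|+\|\nabla f_1\|\to0$. By the Poincaré inequality and duality, $1-\mathcal D_m$ maps $L^2$ to $H^{-1}$ with norm at most $C2^{-m}$. Hence
$$\|f_2\|_2\le C2^{-m}\sqrt T,\qquad\|\nabla f_2\|_2\le C\sqrt T .$$
So $f_1$ and $|f_2|^2$ tend to zero in $W^{1,1}_{\rm loc}$, in mean.

Every subsequence therefore has a further subsequence along which these mean norms are summable. By Fubini's theorem, almost surely, $f-z\to0$ locally uniformly on almost every horizontal and vertical line.

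Since $f$ is an open map, $\operatorname{Re}f$ and $\operatorname{Im}f$ attain their extrema over a rectangle on its boundary. Apply this to the rectangles of an arbitrarily fine grid of good lines. It follows that $f-z\to0$ locally uniformly. This proves (a).

### 4.2 The time change

Put $w=W/A_N$. The Gaussian Poincaré inequality gives $\operatorname{Var}\int\varphi W\le C\int\varphi^2$ for every test function $\varphi$. So $w\,dx\to dx$ weakly, in probability. The variable $\int|\nabla H|^2$ has mean $O(T)$ and bounded variance. So $\int w^2\le C$ with probability tending to one.

Let $\mathcal M$ be the maximal function of $|\nabla f_1|$. We use the standard inequality
$$|f_1(x)-f_1(y)|\le C_0|x-y|(\mathcal M(x)+\mathcal M(y)).$$
Define the periodic set
$$\mathcal O=\{\mathcal M\le1/(4C_0)\}\cap\{|f_2|\le2^{-m/2}\}.$$
Its complement in $\mathbb T^2$ has measure tending to zero in probability. Moreover,
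$$|x-y|\le2|f(x)-f(y)|+4\cdot2^{-m/2}\qquad\text{for }x,y\in\mathcal O.\tag{4.1}$$

Given any subsequence, pass to a further one along which these convergences and (a) hold almost surely, and along which eventually $\int w^2\le C$ and $\sup W\le T^2$. Fix such a realisation.

Let $\nu$ be the image of $w1_{\mathcal O}\,dx$ under $f$. Its density is $\varrho=(w1_{\mathcal O}/J)\circ f^{-1}$. By Cauchy–Schwarz, $\int_{\mathbb T^2\setminus\mathcal O}w\to0$. So $\nu$ converges vaguely to Lebesgue measure.

*Small balls.* A set of diameter $d\le C$ has $w$-measure at most $Cd$, again by Cauchy–Schwarz. By (4.1), a disc of radius $r\le1$ therefore has $\nu$-measure at most $C(r+2^{-m/2})$.

For very small $r$ we use the quasiconformal Schwarz lemma [LV, Chapter II]: a $\Lambda$-quasiconformal map $\varphi$ of the unit disc into itself with $\varphi(0)=0$ satisfies $|\varphi(z)|\le4|z|^{1/\Lambda}$. The map $f^{-1}$ is $T^2$-quasiconformal. By (a) and periodicity, it sends unit discs to sets of bounded diameter. So a disc of radius $r$ also has $\nu$-measure at most $Cr^{1/T^2}$. Combining the two bounds,
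$$\omega(r):=\sup_z\nu(B(z,r))\le C\big(r+2^{-m/4}r^{1/(2T^2)}\big),\qquad r\le1 .$$

*The additive functional.* Let $\mathsf B$ be Brownian motion with generator $\Delta$, and let $\mathsf p_s$ be its heat kernel. We have $\mathsf p_s*\nu\le C\omega(\sqrt s)/s$. So, for $\epsilon\le1$,
$$\sup_z\int_0^\epsilon\mathsf p_s*\nu(z)\,ds\le C\sqrt\epsilon+CT^22^{-m/4}=C\sqrt\epsilon+o(1).$$
For $s$ in a compact subset of $(0,\infty)$, vague convergence and periodicity give $\mathsf p_s*\nu\to1$ uniformly. Hence, for each $t$,
$$\epsilon_N:=\sup_{z,\ s\le t}\Big|E_z\int_0^s(\varrho-1)(\mathsf B_r)\,dr\Big|\to0 .$$
Expand the square, and use the Markov property and $|\varrho-1|\le\varrho+1$. This gives
$$\sup_zE_z\Big(\int_0^t(\varrho-1)(\mathsf B_r)\,dr\Big)^2\le2\epsilon_N(2t+\epsilon_N)\to0.\tag{4.2}$$

*Stationary start.* Let $\tilde X_t=X_{A_Nt}$, now started from the probability measure proportional to $w\,dx$ on $[0,1)^2$. Modulo $\mathbb Z^2$, this process is stationary. By conformal invariance,
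$$f(\tilde X_t)=\mathsf B_{\vartheta(t)},\qquad\vartheta(t)=\int_0^t(J/w)(\tilde X_r)\,dr .$$
Changing variables gives
$$\int_0^{\vartheta(t)}\varrho(\mathsf B_s)\,ds=\int_0^t1_{\mathcal O}(\tilde X_r)\,dr .$$
By stationarity, the right side tends to $t$ in probability. By (4.2) and monotonicity, $\vartheta(t)\to t$ locally uniformly in probability. Together with (a), this shows that $\tilde X-\mathsf B\to0$ locally uniformly in probability.

*Start at the origin.* Let $\mathsf d_N(x)$ be the bounded-Lipschitz distance between the law of $\sqrt2B$ and the quenched law of $\tilde X-x$ started at $x$. We have shown that $\int_{\mathbb T^2}\mathsf d_Nw\to0$ in probability. These integrals are bounded in $L^2$, so they also converge in mean.

By translation invariance, $E[\mathsf d_N(0)w(0)]\to0$. But $w(0)$ converges in law to a multiple of the modulus of a planar Gaussian vector, which is almost surely positive. Hence $\mathsf d_N(0)\to0$ in probability. This proves (b). ∎

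## 5. Proof of Theorem 2

### 5.1 Set-up

Put $F_t=b(\nabla H_t):\nabla^2H_t$ and $\Sigma_t=\Sigma(\nabla H_t)$. Decompose
$$X=U+M,\qquad U_t=\int_0^tF_r(X_r)\,dr,$$
and write $U_{s,t}=U_t-U_s$. Conditionally on the whole history of the membrane, $M$ is a martingale with $d\langle M\rangle_t=2\Sigma_t(X_t)\,dt\le2I\,dt$. The main step is the following estimate.

**Proposition 11.** *For every $q\ge2$ and $0\le t-s\le1$,*
$$\|U_{s,t}\|_q\le C_qT^{-1/3}(t-s)^{3/5}.$$

Let $E_s$ be conditional expectation given $H$ and $B$ up to time $s$. For a random field $\Psi$, write
$$\Psi^s(x)=E_s\Psi(x),\qquad\|\Psi\|_{q,\infty}=\big\|\sup_x|\Psi(x)|\big\|_q .$$
In this section, $a\lessapprox a'$ means $a\le C_qT^Ca'$, with the exponent $C$ independent of $q$.

Let $\tau=t-s\le1$. Then $H_t^s=e^{-\tau\Gamma}H_s$. The innovation $H_t-H_t^s$ is independent of the past and stationary in space. Its gradient has covariance $v_\tau I$, where
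$$v_\tau=\tfrac12\sum_{0<|\xi|\le N}|\xi|^2\Pi_\xi(1-e^{-2\tau\Gamma_\xi}).$$
All spectra are even in $\xi$. Hence, **at a given point, the derivatives of even order of the innovations are independent of those of odd order**, even at different times. In particular,
$$F_t^s=b^{(\tau)}(\nabla H^s_t):\nabla^2H^s_t,\qquad\Sigma_t^s=\Sigma^{(\tau)}(\nabla H_t^s),$$
where the superscript $(\tau)$ denotes convolution with $N(0,v_\tau I)$.

The functions $b$ and $\Sigma$ are bounded together with all their derivatives. So (1.2) gives, for $0\le n\le3$,
$$\|\nabla^nF_t^s\|_{q,\infty}\lessapprox\min(\tau^{-1/3},N)^{n+1},\qquad\|\nabla\Sigma^s_t\|_{q,\infty}\lessapprox\tau^{-1/3}.\tag{5.1}$$
The same bounds hold pathwise outside an event of probability $Ce^{-T^2}$. Taking $\tau=0$ gives the crude bound $\|U_{s,t}\|_q\lessapprox N(t-s)$.

Put $h_0=\exp(-\log^2T)$. Every positive power of $h_0$ is negligible. For $\tau\ge h_0^2$ we have $v_\tau\ge cT$. Since $b$ and its derivatives are $O((1+|p|)^{-1})$, the function $b^{(\tau)}$ and its derivatives are then $O(T^{-1/2})$. So (1.2) gives the better bound
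$$\|\nabla^nF_t^s\|_{q,\infty}\le C_qT^{-1/2}(\log T)^C\tau^{-(n+1)/3},\qquad h_0^2\le\tau\le1.\tag{5.2}$$

We use two dyadic decompositions. The first is the argument behind the stochastic sewing lemma [Lê].

**Lemma 12.** *Let $Y$ be adapted and bounded in $L^q$, $q\ge2$, on an interval $I$ of length $\delta$. Suppose that $\|E_s\int_s^tY_r\,dr\|_q\le\omega(t-s)$ for all $[s,t]\subset I$. Then*
$$\Big\|\int_IY_r\,dr\Big\|_q\le C_q\sum_{i\ge0}2^{i/2}\omega(2^{-i}\delta).$$

*Proof.* Let $\mathcal I_i$ be the sum of $E_s\int_s^tY$ over the $2^i$ dyadic subintervals $[s,t]$ of $I$. Both $\int_IY-\mathcal I_i$ and $\mathcal I_{i+1}-\mathcal I_i$ are sums of $2^i$ martingale differences. By Burkholder's inequality, the first tends to zero in $L^q$, and the second has norm at most $C_q2^{i/2}\omega(2^{-i-1}\delta)$. ∎

When $\omega$ is a finite sum of powers with exponents larger than $1/2$, the lemma gives the bound $C_q\omega(\delta)$.

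For the second decomposition, let $\Psi$ be a field determined by the membrane up to time $t$, whose $C^1$ norm has all moments for fixed $N$. Put $t_i=t-2^{-i}(t-s)$. Telescoping along the points $X_{t_i}$ gives
$$E_s\Psi(X_t)-\Psi^s(X_s)=\sum_{i\ge0}E_s\big[\Psi^{t_{i+1}}(X_{t_{i+1}})-\Psi^{t_{i+1}}(X_{t_i})\big].\tag{5.3}$$
For $\Psi=F_t$ this reads
$$E_sF_t(X_t)=F_t^s(X_s)+\sum_{h=2^{-i}(t-s),\ i\ge1}E_sR_{t-2h,h},\tag{5.4}$$
where
$$R_{u,h}=E_u\big[\Phi(X_{u+h})-\Phi(X_u)\big],\qquad\Phi=F_{u+2h}^{u+h}.$$
Conditioning on the membrane shows that $E_u[\nabla\Phi(X_u)M_{u,u+h}]=0$. Hence
$$|R_{u,h}|\le E_u\big[\sup|\nabla\Phi|\;|U_{u,u+h}|+\sup|\nabla^2\Phi|\;|M_{u,u+h}|^2\big].\tag{5.5}$$

### 5.2 A bound with logarithmic loss

Fix $q$ and $\delta_0\le1$. Let $\Xi$ be the supremum of $\|U_{s,t}\|_q/(t-s)^{2/3}$ over $0<t-s\le\delta_0$. It is finite by the crude bound.

Apply (5.5) with the pathwise form of (5.1), and use the crude bound on the exceptional event. This gives $\|R_{u,h}\|_q\lessapprox1+\Xi$ for $h\le\delta_0$. For $h\le N^{-3}$, the crude bound gives $\|R_{u,h}\|_q\lessapprox N^3h$.

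Only $O(T)$ terms of (5.4) have $h>N^{-3}$. So
$$\|E_sF_t(X_t)\|_q\lessapprox(t-s)^{-1/3}+\Xi\qquad\text{for }t-s\le\delta_0 .$$
Lemma 12 gives $\Xi\lessapprox1+\delta_0^{1/3}\Xi$. Choose $\delta_0=c_qT^{-C}$ to absorb the last term, and subdivide longer intervals. For all $q$ and $t-s\le1$ we obtain
$$\|U_{s,t}\|_q\lessapprox(t-s)^{2/3},\qquad\|X_t-X_s\|_q\lessapprox(t-s)^{1/2},\qquad\|E_sF_t(X_t)-F^s_t(X_s)\|_q\lessapprox1.\tag{5.6}$$

Inserting the second bound into (5.3) gives the following consequence. If $\|\nabla\Psi^r\|_{q,\infty}\lessapprox(t-r)^{-1/3}$ for all $q$ and $s\le r<t$, then
$$\|E_s\Psi(X_t)-\Psi^s(X_s)\|_q\lessapprox(t-s)^{1/6}.\tag{5.7}$$
By (5.1), this applies to $\Psi=\Sigma_t$.

### 5.3 The parity cancellation

The bound on $R_{u,h}$ does not decay with $h$ in the range $h>N^{-3}$. Decay appears when we condition from further in the past.

**Lemma 13.** *If $h\le1/2$ and $u-s\ge\sqrt h$, then $\|E_sR_{u,h}\|_q\lessapprox h^{1/24}$.*

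*Proof. Step 1: freezing the particle.* Let $u\le r<r'\le u+h$ and $\delta=r'-r$. By (5.1), (5.6) and (5.7),
$$\|E_r[F_{r'}(X_{r'})-F_{r'}(X_u)]\|_q\lessapprox1+\min(\delta^{-1/3},\delta^{-2/3}h^{1/2})\le2\delta^{-5/12}h^{1/8},$$
$$\|E_r[\Sigma_{r'}(X_{r'})-\Sigma_{r'}(X_u)]\|_q\lessapprox\delta^{1/6}+\delta^{-1/3}h^{1/2}\le2\delta^{-1/3}h^{1/2}.$$
Lemma 12 gives
$$\Big\|\int_u^{u+h}\big(F_r(X_r)-F_r(X_u)\big)dr\Big\|_q\lessapprox h^{17/24},\qquad\Big\|\int_u^{u+h}\big(\Sigma_r(X_r)-\Sigma_r(X_u)\big)dr\Big\|_q\lessapprox h^{7/6}.$$

Expand $\Phi$ to second order at $X_u$. The cubic remainder and the quadratic terms containing $U$ are $\lessapprox h^{1/6}$ in $L^q$. Conditioning on the membrane removes the term linear in $M$ and replaces $M_{u,u+h}^{\otimes2}$ by $2\int_u^{u+h}\Sigma_r(X_r)\,dr$. Therefore
$$\|R_{u,h}-\Psi(X_u)\|_q\lessapprox h^{1/24},\qquad\Psi(x):=E_u\int_u^{u+h}\big(\nabla\Phi\,F_r+\nabla^2\Phi:\Sigma_r\big)(x)\,dr.\tag{5.8}$$

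*Step 2: the structure of $\Psi$.* Put $\ell=h^{1/3}$, and define
$$\mathcal J=\Big(\nabla H_r,\ \big(\ell^{n-1}\nabla^nH^{u+h}_{u+2h}\big)_{1\le n\le4}\Big)(x),\qquad\mathcal K=\ell\,\nabla^2H_r(x).$$
The integrand in (5.8) equals $h^{-1}\varphi(\mathcal J,\mathcal K)$ for a deterministic function $\varphi$ that is affine in $\mathcal K$. Its coefficients and their derivatives grow polynomially in $\mathcal J$, uniformly in $N$ and $h$.

Consider the involution that reverses the sign of every derivative of even order. Under it, $F$ and $\Phi$ are odd, $\Sigma$ is even, and each spatial differentiation reverses parity. So $\varphi$ is odd.

Now condition at time $u-\tau$, where $0<\tau\le\sqrt h$. Split $(\mathcal J,\mathcal K)$ into its conditional mean $(\bar{\mathcal J},\bar{\mathcal K})$ and a Gaussian innovation. The law of the innovation does not depend on $x$, and it is invariant under the involution.

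The innovation of $\mathcal J$ has variance $O(T)$. That of $\mathcal K$ may have a much larger variance, but its covariance with the innovation of $\mathcal J$ is bounded. Indeed, this covariance vanishes for the components of odd order. For $n=2,4$ it is at most
$$C\ell^n\sum_\xi|\xi|^{n-2}e^{-h\Gamma_\xi}\le C.$$
Since $\varphi$ is affine in $\mathcal K$, one Gaussian integration by parts removes the innovation of $\mathcal K$. We obtain
$$E_{u-\tau}\varphi(\mathcal J,\mathcal K)=\bar\varphi(\bar{\mathcal J},\bar{\mathcal K}).$$
The function $\bar\varphi$ is deterministic, independent of $x$, odd under the involution, and affine in $\bar{\mathcal K}$. Its coefficients and their first derivatives are bounded by $T^C(1+|\bar{\mathcal J}|)^C$.

*Step 3: estimates.* By (1.2), in the norms $\|\cdot\|_{q,\infty}$,
$$\bar{\mathcal J}\lessapprox1,\qquad\nabla\bar{\mathcal J}\lessapprox\tau^{-1/3},\qquad\bar{\mathcal K}\lessapprox\ell(r-u)^{-1/3},\qquad\nabla\bar{\mathcal K}\lessapprox\ell(r-u)^{-1/3}\tau^{-1/3}.$$
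Integrating in $r$ gives $\|\nabla\Psi^{u-\tau}\|_{q,\infty}\lessapprox\tau^{-1/3}$. So (5.7) applies to $\Psi$, with $t=u$.

Now take $\tau=\sqrt h$. All components of even order of $(\bar{\mathcal J},\bar{\mathcal K})$ are $\lessapprox(h/\tau)^{1/3}$. Since $\bar\varphi$ is odd, it vanishes when these components vanish. Hence $\|\Psi^{u-\tau}\|_{q,\infty}\lessapprox(h/\tau)^{1/3}$. Together with (5.7) and (5.8), this gives
$$\|E_{u-\tau}R_{u,h}\|_q\lessapprox h^{1/24}+\tau^{1/6}+(h/\tau)^{1/3}\le3h^{1/24}.$$
The tower property finishes the proof. ∎

### 5.4 Proof of Proposition 11

Let $\Xi_q$ be the supremum of $\|U_{s,t}\|_q/(t-s)^{2/3}$ over $h_0\le t-s\le1$. We claim that
$$\|E_sF_t(X_t)\|_q\le C_qT^{-1/3}(1+\Xi_{2q})\,\delta^{-1/3}\qquad\text{for }h_0^2\le\delta=t-s\le1.\tag{5.9}$$

The first term of (5.4) obeys this bound by (5.2). If $\delta\le2\sqrt{h_0}$, the sum in (5.4) is $\lessapprox1$ by (5.6), which is a negligible multiple of $\delta^{-1/3}$.

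Suppose instead that $\delta>2\sqrt{h_0}$. Lemma 13 applies to every term with $h\le h_0$, so their sum is negligible. There are $O(\log^2T)$ other terms. By (5.2), (5.5) and Hölder's inequality, each is at most $C_qT^{-1/2}(\log T)^C(1+\Xi_{2q})$. This proves (5.9).

For $\delta<h_0^2$, (5.1) and (5.6) give $\|E_sF_t(X_t)\|_q\lessapprox\delta^{-1/3}$. Also $\min(\delta,h_0^2)^{2/3}\le h_0^{1/6}\delta^{7/12}$. So Lemma 12 applies with
$$\omega(\delta)=C_qT^{-1/3}(1+\Xi_{2q})\,\delta^{2/3}+C_qT^Ch_0^{1/6}\delta^{7/12}.$$
For $\delta\ge h_0$, the last term is a negligible multiple of $\delta^{2/3}$. Therefore
$$\Xi_q\le C_qT^{-1/3}(1+\Xi_{2q}).$$

By (5.6), $\Xi_q\le C_qT^C$ for every $q$, with the same exponent $C$. So finitely many iterations give $\Xi_q\le C_qT^{-1/3}$. This proves the proposition for $t-s\ge h_0$. For $t-s<h_0$ it follows from (5.6), because $h_0^{1/15}$ is negligible. ∎

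### 5.5 Conclusion

*The bracket.* Let $r\ge h_0$. By (5.7), up to an error that is negligible in $L^2$,
$$E_{r-h_0}\Sigma_r(X_r)=\Sigma^{(h_0)}(p),\qquad p=\nabla H_r^{r-h_0}(X_{r-h_0}).$$
By (1.2), $\|p\|_2\le C\log^2T$, whereas $v_{h_0}\ge cT$. Let $\zeta$ be a standard planar Gaussian vector. By bounded convergence, $\Sigma^{(h_0)}(p)$ tends in $L^1$, uniformly in $r$, to
$$I-E\,\frac{\zeta\otimes\zeta}{|\zeta|^2}=\tfrac12I .$$

So the bounded adapted process $Y_r=\Sigma_r(X_r)-\frac12I$ satisfies $\sup_{r\ge h_0}\|E_{r-h_0}Y_r\|_1\to0$. Expanding the square gives $\int_0^tY_r\,dr\to0$ in $L^2$. Hence $\langle M\rangle_t\to tI$ in probability. The brackets are uniformly Lipschitz, so the convergence also holds in every Hölder norm of exponent less than $1$.

*The lift of $M$.* Every subsequence has a further subsequence along which the brackets converge in quenched probability, for almost every membrane. For such a membrane, the martingale central limit theorem gives $M\Rightarrow B$.

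Continuous martingales with uniformly bounded brackets that converge in law do so jointly with their iterated Itô integrals [KP, Theorem 2.2]. Let $\mathbb M$ denote these integrals for $M$. The Burkholder–Davis–Gundy inequality gives the quenched bounds
$$\|M_{s,t}\|_q\le C_q(t-s)^{1/2},\qquad\|\mathbb M_{s,t}\|_q\le C_q(t-s).$$
By the Kolmogorov criterion for rough paths [FH, Theorem 3.1], $(M,\mathbb M)$ is tight in every Hölder rough path topology of exponent less than $1/2$. So it converges in these topologies to the Itô lift of $B$.

*Adding the drift.* By Proposition 11 and Kolmogorov's criterion, $U\to0$ in $C^{0.55}$ in probability. The difference $\mathbb X-\mathbb M$ is the sum of the three iterated integrals that involve $U$. These are Young integrals, so
$$|\mathbb X_{s,t}-\mathbb M_{s,t}|\le C\|U\|_{C^{0.55}}\big(\|M\|_{C^{0.49}}+\|U\|_{C^{0.55}}\big)\,(t-s).$$
Thus $(X,\mathbb X)$ has the same limit as $(M,\mathbb M)$.

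The Stratonovich lift is obtained by adding $\frac12(\langle M\rangle_t-\langle M\rangle_s)$ to the second level. This term converges to $\frac12(t-s)I$ in the $2\gamma$-Hölder norm, which completes the proof of Theorem 2. ∎
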